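\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\M}{{\cal M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\large\bf Determining the phase $\alpha$ from isospin with no neutral pion
in the time-dependent mode}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract:}
Atwood and Soni extract $\alpha$ by matching the penguins in
$B^0\to\rho^0\M$ and $B^0\to\omega\M$. They neglect electroweak and singlet
penguins and are left with a four-fold ambiguity. We show that the shape of
the penguin can instead be taken from an amplitude analysis of a charged $B$
decay and projected out. Singlet and dominant electroweak penguins are then
included, no branching ratio is needed, and for generic amplitudes there is
one solution in $0<\alpha<\pi$. Isospin is the only flavor symmetry used, and
it is applied only to the penguin. The pair $B^0\to\pi^+\pi^-\pi^+\pi^-$,
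$B^\pm\to\pi^\pm\pi^+\pi^-\pi^0$ is sufficient. Unlike existing isospin
methods, this needs neither a flavor-tagged decay with a $\pi^0$ nor any decay
with two. We prove that one $\pi^0$ is the minimum for pionic final states.
With $B\to K\bar K\pi$, $\alpha$ can in principle be obtained from charged
tracks alone.
\end{quote}

The angle $\alpha$ is now the least well measured angle of the unitarity
triangle. Its world average is $(84.1^{+3.7}_{-3.0})^\circ$, and a recent study
of the sign conventions in $B\to\rho\pi$ finds that this should be revised to
$(87.0^{+11.8}_{-4.7})^\circ$~\cite{zlebcik}. The largest samples of $B$ mesons
are collected at hadron colliders, where both flavor tagging and $\pi^0$
reconstruction are inefficient. A clean determination of $\alpha$ that never
requires the two together would therefore be valuable.

In this Letter we obtain one by developing the penguin matching of Atwood and
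Soni~\cite{AS}. They equate the magnitudes of the penguins in $B^0\to\rho^0\M$
and $B^0\to\omega\M$. This requires that electroweak penguins (EWP) be
negligible and that the $q\bar q$ pair of the strong penguin not form the
$\omega$. Even with several choices of $\M$ it fixes only $\sin2\alpha$. We
replace $\omega\M$ by a charged $B$ decay whose penguin is related by isospin
at every point of phase space, and find $\alpha$ in closed form. We treat
first $\rho\M$ with isoscalar $\M$, then four pions, which is our main
application, and finally $K\bar K\pi$.

The established isospin methods are reviewed in~\cite{charles}. The triangle
construction~\cite{GL} needs $B^0\to\pi^0\pi^0$ or $B^0\to\rho^+\rho^-$, each
with two neutral pions. It also needs relative branching ratios and isospin
for the tree amplitudes, and for $\rho\rho$ it has a finite-width
correction~\cite{falk}. The Dalitz plot method~\cite{SQ} uses isospin only for
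the penguin, but requires tagged, time-dependent $B^0\to\pi^+\pi^-\pi^0$.
Dalseno has studied the time-dependent amplitude analysis of
$B^0\to\pi^+\pi^-\pi^+\pi^-$~\cite{dal1} and has shown that it can be the only
tagged measurement~\cite{dal3}. That proposal, the closest to ours, still
needs the rate of $\rho^+\rho^-$ relative to $\rho^+\rho^0$, and its precision
is driven by this ratio. Existing treatments of $a_1\pi$ use either
$\pi^+\pi^-\pi^0\pi^0$ or SU(3)~\cite{a1su3}. The $\pi^0$-free methods known to
us, such as~\cite{DL,AS2}, rely on SU(3) or on dynamical input.

Several of our ingredients are known. Relations between neutral and charged
$B$ penguins were derived for $\rho\pi$ in~\cite{LNQS}, and the isovector
four-pion relations are familiar from $\tau$ decay and $e^+e^-$
annihilation~\cite{kuhn}. A vector of penguin helicity amplitudes, normalized
through SU(3), was used in~\cite{AS2}. To our knowledge the projection
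formulas below, the sufficiency of these sets of modes, and the minimality
result are new.

We make two assumptions:

\begin{itemize}
\item[(1)] The penguin operator $H_P$ defined below is an isodoublet, and its
matrix elements respect isospin.
\item[(2)] An amplitude analysis of each decay determines its amplitude, as a
function on phase space, up to a constant complex factor.
\end{itemize}

\noindent
These are also the assumptions of~\cite{SQ}. We will give an exact expression
for the error caused by a failure of (1). Assumption (2) normally involves a
resonance model and is not needed in~\cite{AS}; it is the price of the method.

Let us first separate the weak phases. With $v_i=V_{ib}^*V_{id}$, unitarity
gives $H=v_uH_u+v_tH_t$. In the standard operator basis~\cite{BBL}, the charm
and strong penguin operators have $\Delta I=1/2$. The two $u$-quark tree
operators have a common $\Delta I=3/2$ part, and that of each dominant EWP
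operator, $Q_9$ and $Q_{10}$, is $3/2$ times as large~\cite{EWP}. We therefore
write
\begin{equation}
H=(v_u+\kappa v_t)H_u+v_tH_P,\qquad H_P=H_t-\kappa H_u,
\end{equation}
where $\kappa=-\frac32(C_9+C_{10})/(C_1+C_2)\approx0.013$~\cite{GZ}. Apart from
$Q_7$ and $Q_8$, whose coefficients are very small, $H_P$ is pure
$\Delta I=1/2$. This statement covers all topologies, including singlet
penguins and penguin annihilation.

Multiply the $B$ amplitudes by $e^{i\beta}$ and the $\bar B$ amplitudes by
$e^{-i\beta}$, which absorbs the mixing phase. The coefficient of $H_u$ becomes
$-|v_u|(e^{-i\alpha}-r)$ with $r=\kappa|v_t/v_u|\approx0.03$. Define
$\phi=\arg(e^{i\alpha}-r)$ and $z=e^{i\phi}$. Since $z^*(e^{i\alpha}-r)$ is
real and positive,
\begin{equation}
\alpha=\phi-\arcsin(r\sin\phi),
\label{ewp}
\end{equation}
which is the usual EWP shift. The range $0<\phi<\pi$ maps one-to-one onto
$0<\alpha<\pi$, so it is enough to find $z^2$. We take $\sin\phi\neq0$
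throughout.

Let $A(f)$ be the amplitude for $B\to f$, where $f$ specifies the momenta as
well as the particles, and let $\bar A(f)$ be the amplitude for
$\bar B\to CP\,f$. Then
\begin{equation}
A(f)=T(f)z^*+P(f),\qquad \bar A(f)=T(f)z+P(f),
\label{split}
\end{equation}
where $P$ is the matrix element of $|v_t|H_P$. Neglecting $\Delta\Gamma$ and CP
violation in mixing, the rate for an initial $B^0$ ($b=1$) or $\bar B^0$
($b=-1$) is proportional to
\begin{equation}
e^{-|\tau|}\Big[|A|^2+|\tilde A|^2+b\,(|A|^2-|\tilde A|^2)\cos x\tau
-2b\,{\rm Im}(A^*\tilde A)\sin x\tau\Big].
\label{rate}
\end{equation}
Here $\tilde A(f)=\bar A(CP\,f)$, $\tau=\Gamma t$ and $x=\Delta m/\Gamma$.

By assumption (2), $A$ and $\tilde A$ are each known up to a constant, and
eq.~(\ref{rate}) fixes their relative size. It also fixes their relative
phase. If two distinct values $\theta$ and $\theta'$ both fit, then
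${\rm Im}[(e^{i\theta}-e^{i\theta'})A^*\tilde A]$ vanishes identically, so the
phase of $A^*\tilde A$ is constant modulo $\pi$ over all of phase space.
Excluding this degenerate case, $A$ and $\tilde A$ are known up to one
{\it common} factor. The $B^+$ and $B^-$ amplitudes carry two further,
unrelated factors.

We now derive the relation on which everything rests. Both $H_P$ and
$(B^+,B^0)$ belong to isodoublets, so
\begin{equation}
H_P|B^+\rangle=|1,1\rangle,\qquad
H_P|B^0\rangle=\big(|1,0\rangle+|0,0\rangle\big)/\sqrt2,
\end{equation}
where the states $|I,I_3\rangle$ are not normalized. Let $f$ be any outgoing
state with $I_3=0$, and let $R=e^{-i\pi I_2}$. Using
$R|I,0\rangle=(-1)^I|I,0\rangle$ and $I_-|1,1\rangle=\sqrt2\,|1,0\rangle$, we
have
\[
\langle f|H_P|B^0\rangle-\langle Rf|H_P|B^0\rangle
=\sqrt2\,\langle f|1,0\rangle=\langle I_+f|1,1\rangle ,
\]
and hence
\begin{equation}
P(f)-P(Rf)=P(I_+f).
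\label{master}
\end{equation}
The left side refers to $B^0$ decay and the right side to $B^+$ decay. The
relation holds at fixed momenta and makes no reference to resonances, so there
is no finite-width correction. We take the multiplets to be
$(-\pi^+,\pi^0,\pi^-)$, $(K^+,K^0)$ and $(-\bar K^0,K^-)$, so that $C$
exchanges particle and antiparticle without a sign.

Take $f=\pi^+\pi^-\M$, with $\M$ a self-conjugate isoscalar, or
$f=\pi^+\pi^+\pi^-\pi^-$. In both cases $R$ exchanges the momenta of the
positive and negative pions. Define $D=\frac12A(I_+f)$, that is,
\begin{equation}
D=\frac{A(\pi^+_1\pi^0_2\M)}{\sqrt2}
\qquad\mbox{or}\qquad
D=\frac{A(\pi^+_1\pi^+_2\pi^0_3\pi^-_4)+A(\pi^+_1\pi^+_2\pi^-_3\pi^0_4)}{\sqrt2},
\end{equation}
where the subscripts label momenta. The function $\bar D$ is the same
combination for $B^-$, with all charges and three-momenta reversed. Let $e$ and
$o$ denote the parts of a function that are even and odd under
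$1\leftrightarrow2$ in the first case, and under $(1,2)\leftrightarrow(3,4)$ in
the second. Eq.~(\ref{master}) says that the penguin in $D$ equals the odd part
of the penguin in $A$. Thus
\begin{align}
A_o&=tz^*+p, & D_o&=uz^*+p, & D_e&=wz^*,\nonumber\\
\bar A_o&=tz+p, & \bar D_o&=uz+p, & \bar D_e&=wz,
\label{system}
\end{align}
with one penguin function $p$ and three tree functions $t$, $u$ and $w$.
Isospin does not relate these four functions; in particular, $t-u$ is a
$\Delta I=3/2$ amplitude.

Write $\ip{a}{b}=\int d\Phi\,a^*b$. If $h$ is an odd function with
$\ip{h}{p}=0$, then $\ip{h}{A_o}=z^*\ip{h}{t}$ and
$\ip{h}{\bar A_o}=z\ip{h}{t}$. Provided $\ip{h}{t}\ne0$,
\begin{equation}
e^{2i\phi}=\frac{\ip{h}{\bar A_o}}{\ip{h}{A_o}} .
\label{solve}
\end{equation}
The unknown common factor of the neutral amplitudes cancels. It remains to
construct $h$ from the charged $B$ data.

Consider first the modes $\rho^0\M$ of~\cite{AS} with $\M=\eta$, $\eta'$ or
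$\omega$. By eq.~(\ref{system}), $(z-z^*)p=zD_o-z^*\bar D_o$. Any $h$
orthogonal to both $D_o$ and $\bar D_o$ is therefore orthogonal to $p$, and
this condition is unaffected by the unknown factors in $D$ and $\bar D$. A
usable $h$ exists if and only if $t$ is not a linear combination of $u$ and
$p$. For $B^0\to\rho^0\omega$ and $B^\pm\to\rho^\pm\omega$ each amplitude is a
vector of three helicity components, and eq.~(\ref{solve}) becomes
\begin{equation}
e^{2i\phi}=\frac{\det(\bar A_o,D_o,\bar D_o)}{\det(A_o,D_o,\bar D_o)} .
\label{det}
\end{equation}
Neither approximation of~\cite{AS} has been made, and the false solution
$\pi/2-\alpha$ is absent. The neutral modes are color suppressed, however.

The four-pion case is more favorable for two reasons. The odd amplitude
contains the color-allowed difference of $a_1^+\pi^-$ and $a_1^-\pi^+$. In
addition, the penguin-free part $D_e$ contains the large
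$B^+\to\rho^+\rho^0$ amplitude, which can serve as a reference between $B^+$
and $B^-$. Choose an even function $g$ with $\ip{g}{D_e}\neq0$, for instance
$g=D_e$, and form
\begin{equation}
Q\equiv\ip{g}{\bar D_e}\,D_o-\ip{g}{D_e}\,\bar D_o=(z-z^*)\ip{g}{w}\,p .
\label{Q}
\end{equation}
The second equality follows from eq.~(\ref{system}). The unknown factors in
$D$ and $\bar D$ only rescale $Q$. Time-integrated
$B^\pm\to\pi^\pm\pi^+\pi^-\pi^0$ data thus give the shape of the penguin
directly, and only one direction has to be projected out. We may take
\begin{equation}
h=A_o-Q\,\ip{Q}{A_o}/\ip{Q}{Q},
\label{h}
\end{equation}
or $h=A_o$ if $Q=0$. Then $\ip{h}{A_o}=\|h\|^2$, which vanishes only if $t$ is
a multiple of $p$. This establishes our main result:

\begin{quote}
{\it Unless $t$ is a constant multiple of $p$, the decays
$B^0(t)\to\pi^+\pi^-\pi^+\pi^-$ and $B^\pm\to\pi^\pm\pi^+\pi^-\pi^0$ determine
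$\alpha$ uniquely in $0<\alpha<\pi$, through eqs.~(\ref{ewp}), (\ref{solve}),
(\ref{Q}) and (\ref{h}).}
\end{quote}

\noindent
Branching ratios, the $B^+/B^0$ production ratio, the overall $\pi^0$
efficiency and the $B^+/B^-$ production asymmetry all drop out. The condition
can be checked in the data, since it says that $A_o$ is not a multiple of $Q$.
Two odd waves with different penguin-to-tree ratios are enough. Besides
$a_1\pi$, the candidates include $a_2\pi$, $\pi(1300)\pi$, $\rho f_0$ and
$\rho f_2$.

If the condition fails, or if $Q$ is too small for its shape to be measured,
one can bring back the relative rates. For correctly normalized amplitudes,
eqs.~(\ref{system}) and (\ref{Q}) give
\begin{equation}
\|A_o\|^2+\|\bar A_o\|^2-2\,{\rm Re}\big(e^{-2i\phi}\ip{A_o}{\bar A_o}\big)
=\|Q\|^2/|\ip{g}{D_e}|^2 ,
\end{equation}
since both sides equal $4\sin^2\!\phi\,\|p\|^2$. This has the form of the
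matching equation of~\cite{AS}, with the right side now fixed by isospin. If
$\ip{A_o}{\bar A_o}\neq0$ it has at most two solutions for $e^{2i\phi}$.

Let us now drop assumption (1). Eq.~(\ref{split}) still holds. The most general
change in eq.~(\ref{system}) is therefore to add a function $\delta_o$ to
$D_o$ and $\bar D_o$, and a function $\delta_e$ to $D_e$ and $\bar D_e$. These
contain the effects of $Q_{7,8}$ and of all isospin breaking in the matrix
elements of $H_P$. Eq.~(\ref{Q}) becomes
\begin{equation}
Q=(z-z^*)\ip{g}{w}\,(p+\Delta),\qquad
\Delta=\delta_o-u\,\frac{\ip{g}{\delta_e}}{\ip{g}{w}} .
\end{equation}
For $h$ orthogonal to $Q$ we now have $\ip{h}{p}=-\ip{h}{\Delta}$, and so,
exactly,
\begin{equation}
\frac{\ip{h}{\bar A_o}}{\ip{h}{A_o}}
=e^{2i\phi}\,\frac{1-\epsilon z^*}{1-\epsilon z},\qquad
\epsilon=\frac{\ip{h}{\Delta}}{\ip{h}{t}} .
\label{exact}
\end{equation}
Put $t_h=|\ip{h}{t}|/\|h\|$, so that $|\epsilon|\le\|\Delta\|/t_h$. For
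$|\epsilon|<1$, the phases of $1-\epsilon z^*$ and $1-\epsilon z$ are each at
most $\arcsin|\epsilon|$ in size. For $\|\Delta\|<t_h$ the error in $\phi$
therefore obeys
\begin{equation}
|\delta\phi|\le\arcsin\big(\|\Delta\|/t_h\big).
\label{bound}
\end{equation}
Isospin breaking in the tree amplitudes, which distorts the triangles
of~\cite{GL}, causes no error by itself. The same is known to be true of
$\rho\pi$~\cite{GZ}.

To first order $\delta\phi=\sin\phi\,{\rm Re}\,\epsilon$, while the modulus of
eq.~(\ref{exact}) is $1-2\sin\phi\,{\rm Im}\,\epsilon$. The modulus is thus a
test of the assumptions. With three or more odd waves, the agreement of
different choices of $h$ is another. One may also choose $g$ and $h$ to vanish
in the $\omega$ and charm bands.

To illustrate the method we use a two-wave toy model. Belle finds a branching
ratio of about $11\times10^{-6}$ for $a_1^\pm\pi^\mp$ in four charged pions,
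and an asymmetry $\Delta C\approx0.54$ between $B^0\to a_1^+\pi^-$ and
$B^0\to a_1^-\pi^+$~\cite{belle}. Ignoring penguins and the overlap of the two
bands, the odd fraction is at least $(1-\sqrt{1-\Delta C^2})/2\approx0.08$, or
about $10^{-6}$ in branching ratio. Let amplitudes square to branching ratios.
In the orthonormal basis of odd $a_1\pi$ and $a_2\pi$ waves, take
\begin{equation}
t=(1,\,-0.5)\times10^{-3},\qquad p=(0.2,\,0.2)\times10^{-3},\qquad
\phi=90^\circ .
\end{equation}
Of the amplitude entries, only the first component of $t$ is guided by data.
Taken separately, the two waves give effective phases
$\frac12\arg(\bar A_o/A_o)$ of $78.7^\circ$ and $111.8^\circ$. The charged mode
gives $Q\propto(1,1)$, so $h\propto(1,-1)$, and eq.~(\ref{solve}) returns
$1.5i/(-1.5i)=-1$ as it should. Here $t_h=1.06\times10^{-3}$. If we suppose
that $\|\Delta\|=0.02\,\|p\|$, eq.~(\ref{bound}) limits the error to about
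$0.3^\circ$.

The statistical error can be estimated only roughly. Let $\tilde N_0$ and
$\tilde N_+$ be the numbers of neutral and charged $B$ mesons times the
acceptance, and let $\|h\|=1$. For either charge, the Fisher information on
${\rm Re}\,c$ in a distribution $|\psi+ch|^2$ is
$2\tilde N_+\int d\Phi\,[{\rm Re}(h^*\psi)]^2/|\psi|^2$ at $c=0$. This equals
$\tilde N_+$ if the relative phase of $h$ and $\psi$ is evenly spread. For the
neutral mode we include the effective tagging efficiency
$\varepsilon_{\rm tag}$ and the oscillation factor
$(1+4x^2)/2x^2\approx2.8$ of~\cite{AS}. An error in the $h$ component of
$A_o$, $\bar A_o$, $D_o$ or $\bar D_o$ enters $\phi$ with weight $1/(2t_h)$, so
\begin{equation}
\sigma_\phi^2\sim\frac{1}{2t_h^2}
\left(\frac{2.8}{\varepsilon_{\rm tag}\tilde N_0}+\frac{1}{\tilde N_+}\right).
\end{equation}
In the toy model this gives $2.4^\circ$ for
$\varepsilon_{\rm tag}\tilde N_0=\tilde N_+=10^9$, and $0.7^\circ$ for
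$10^{10}$. The tagged yield projected in~\cite{dal1} for $23\,{\rm fb}^{-1}$ at
LHCb corresponds to $\varepsilon_{\rm tag}\tilde N_0\approx10^9$. These figures
are optimistic. They omit backgrounds, correlations and the error on the
reference $D_e$. Moreover, the relative phase of the $a_1^+$ and $a_1^-$ bands
comes mainly from their overlap with waves such as $\rho^0\rho^0$, which
involves only part of the sample. A realistic figure will require an
experimental study.

It is natural to ask whether the last $\pi^0$ can be avoided. For pionic final
states it cannot:

\begin{quote}
{\it If isospin is the only hadronic input, the decays of $B^0$, $\bar B^0$
and $B^\pm$ to charged pions alone, of all multiplicities, exclude no value of
$\phi$ with $\sin\phi\neq0$.}
\end{quote}

\noindent
For any such trial value, eq.~(\ref{split}) can be solved for $T$ and $P$; this
is the ambiguity discussed in~\cite{LSS}. It therefore suffices to show that
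every Bose-symmetric, charge-conserving amplitude for charged pions is the
restriction of a $\Delta I=1/2$ amplitude. The multiplicity is even for $B^0$
and odd for $B^+$, so the two have no reduced amplitude in common and can be
treated separately.

Give pion $j$ an isovector $e_j$, equal to $e_\pm=(1,\pm i,0)/\sqrt2$ for
$\pi^\pm$. The general $\Delta I=1/2$ amplitude is $S-V_3$ for $B^0$ and
$\sqrt2\,e_-\cdot V$ for $B^+$. Here $S$ is an isoscalar and $V$ an isovector,
each linear in every $e_j$, with arbitrary momentum-dependent coefficients.
For charged pions the factor
\begin{equation}
\tfrac12\left[e_j\cdot e_k+i(e_j\times e_k)_3\right]
\end{equation}
is 1 if $j$ is positive and $k$ is negative, and is 0 otherwise. A product of
such factors selects any one assignment of charges, provided that for $B^+$ we
include $e_-\cdot e_n$ for the unpaired pion. Vectors in the 1--2 plane
satisfy
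\[
(a\times b)_3(c\times d)_3=(a\cdot c)(b\cdot d)-(a\cdot d)(b\cdot c),
\]
so the product reduces to terms with at most one cross product. For $B^0$
these already have the form $S-V_3$. For $B^+$ they have the form
$e_-\cdot V$, because
$(e_j\times e_k)_3\,e_-\cdot e_n=-i\,e_-\cdot[e_n\times(e_j\times e_k)]$. Now
multiply each selector by the desired amplitude, sum over the assignments and
symmetrize. The last step does not alter the charged components, which are
already symmetric. This completes the proof, and shows that the four-pion
method uses the fewest neutral pions possible.

With kaons the obstruction disappears. For $f=K^0K^-\pi^+$,
eq.~(\ref{master}) reads
\begin{equation}
P(K^0K^-\pi^+)-P(K^+\bar K^0\pi^-)=P(K^+K^-\pi^+)-P(K^0\bar K^0\pi^+).
\label{kk}
\end{equation}
We symmetrize every amplitude in the two kaon momenta. The last mode is then
proportional to $B^+\to K_SK_S\pi^+$, and with $K_S\to\pi^+\pi^-$ all four
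modes are seen through charged tracks. Isospin imposes no other relation on
them. The $I=0$ amplitude enters only the sum of the two neutral modes, the two
$I=1$ amplitudes enter the two charged modes independently, and the $I=2$ tree
does not satisfy eq.~(\ref{kk}). There are thus three independent penguin
functions and four independent tree functions.

Call the two symmetrized neutral states $f_1$ and $f_2$, with amplitudes
$A_i=t_iz^*+p_i$ and $\bar A_i=t_iz+p_i$. They consist of three pseudoscalars
with coplanar momenta, so $CP\,f_1=-f_2$ up to a rotation. Time-dependent
$K_SK^-\pi^+$ data therefore give $(A_1,-\bar A_2)$ up to one factor, and
$K_SK^+\pi^-$ data give $(A_2,-\bar A_1)$ up to another.

As in the $\rho\M$ case, the right side of eq.~(\ref{kk}) lies in the span of
the four measured amplitudes for $B^\pm\to K^+K^-\pi^\pm$ and
$B^\pm\to K_SK_S\pi^\pm$. Project all functions onto the orthogonal complement
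of this span, so that $p_1=p_2\equiv p$. For a complex number $\zeta$ define
\begin{equation}
F_1=\zeta A_1+\bar A_2,\qquad F_2=\zeta A_2+\bar A_1 .
\end{equation}
Each is measured up to a factor, so the data tell us whether they are linearly
dependent. They satisfy
\begin{align}
F_1-F_2&=(\zeta z^*-z)(t_1-t_2),\nonumber\\
F_1+F_2&=(\zeta z^*+z)(t_1+t_2)+2(\zeta+1)\,p ,
\end{align}
and so they are dependent at $\zeta=z^2$.

Suppose that the projected $t_1$, $t_2$ and $p$ are linearly independent,
which is the generic case once seven waves contribute. For $\zeta\neq z^2$ the
difference $F_1-F_2$ is a nonzero multiple of $t_1-t_2$, while the sum lies in
the span of $t_1+t_2$ and $p$. Dependence then requires $F_1+F_2=0$. This needs
both $\zeta=-z^2$ and $\zeta=-1$, which is impossible for $\sin\phi\neq0$.
Hence {\it $e^{2i\phi}$ is the only value of $\zeta$ at which $F_1$ and $F_2$
are linearly dependent}, and $\alpha$ follows from isospin without detecting
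any $\pi^0$ or photon.

We expect this version to be statistically weaker than the four-pion one. It
needs more waves and the rare mode $K_SK_S\pi^\pm$. It also relies on the part
of the tree that violates eq.~(\ref{kk}). In naive factorization, apart from
annihilation, that part requires the weak current to create a symmetric
isovector $K\bar K$ pair, which $G$ parity forbids. The signal would therefore
come from annihilation and non-factorizable terms, whose size we have not
determined.

In summary, the penguin matching of~\cite{AS} becomes exact in the isospin
limit, up to the small operators $Q_{7,8}$, when the reference penguin is taken
from a charged $B$ decay. Given the amplitude analyses and the stated
non-degeneracy conditions, it yields a single value of $\alpha$ between $0$ and
$\pi$ without any branching ratio. For four pions the tagged sample contains
only charged tracks, and one $\pi^0$ appears in a self-tagging mode, which is
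the minimum for pionic states. For $K\bar K\pi$ no $\pi^0$ is needed. The gain
over the best existing methods is that the assumptions of~\cite{SQ} now suffice
for final states better suited to hadron colliders. We have not shown that the
experimental error will be smaller than that from $\rho\rho$. That depends on
the odd four-pion waves and on how well they can be modeled.

\end{document}
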